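\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathtools}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hol}{{\rm Hol}}
\newcommand{\id}{{\sf id}}
\def\v{\varphi}
\numberwithin{equation}{section}

\begin{document}
\title[Canonical models from a group law]{Canonical models for holomorphic iteration\\ from a group law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
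We give a short proof of Arosio's theorems on the canonical semi-model and the canonical pre-models of a holomorphic self-map of a cocompact Kobayashi hyperbolic manifold. Suitable limits $T_j$, $j\in\Z$, of normalized iterates satisfy $T_j\circ T_i=T_{i+j}$. Thus $T_0$ is a retraction and $T_1$ is an automorphism of its image, and these are the base space and the automorphism of the model. The group law is a two-line computation, which gives the backward case when compositions are read in the opposite order. No direct or inverse limits, quotient spaces or non-autonomous systems are needed.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Automorphisms are easier to iterate than general holomorphic self-maps, and since K\"onigs' solution of the Schr\"oder equation \cite{Ko} one has tried to reduce the latter to the former. For a self-map $f\colon X\to X$ of a complex manifold this can be done on either side. One looks for a complex manifold $\Lambda$, an automorphism $\v$ of $\Lambda$ and a holomorphic map $h$ making one of the following squares commute:
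$$\xymatrix{X\ar[r]^{f}\ar[d]_{h}& X\ar[d]^{h}\\ \Lambda\ar[r]^{\v}& \Lambda,}
\qquad\qquad
\xymatrix{\Lambda\ar[r]^{\v}\ar[d]_{h}& \Lambda\ar[d]^{h}\\ X\ar[r]^{f}& X.}$$
On the left, the triple $(\Lambda,h,\v)$ is a {\sl semi-model}, provided that the sets $\v^{-n}(h(X))$, $n\geq0$, cover $\Lambda$. On the right it is a {\sl pre-model}. The basic examples concern the unit disc $\D$ and the upper half-plane $\H$.

\begin{theorem}[Valiron \cite{Va}]
A holomorphic map $f\colon\D\to\D$ with angular derivative $\lambda<1$ at a boundary fixed point has a semi-model $(\H,h,z\mapsto z/\lambda)$.
\end{theorem}

\begin{theorem}[Poggi-Corradini \cite{PC}]
A holomorphic map $f\colon\D\to\D$ with finite angular derivative $\lambda>1$ at a boundary fixed point has a pre-model $(\H,h,z\mapsto z/\lambda)$ with $h$ non-constant.
\end{theorem}

Versions in the ball, under additional hypotheses, are due to Bracci--Gentili--Poggi-Corradini \cite{BGP} and to Ostapyuk \cite{O}. For univalent self-maps of a cocompact Kobayashi hyperbolic manifold, universal models were built by Arosio--Bracci \cite{AB} and by Arosio \cite{Ar1}, following the geometric approach of Cowen \cite{Co}. Univalence was then removed.

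\begin{theorem}[Arosio \cite{Ar2}]
Let $f$ be a holomorphic self-map of a cocompact Kobayashi hyperbolic manifold $X$. Among the semi-models of $f$ with Kobayashi hyperbolic base space there is a universal one. Among the pre-models associated with a given backward orbit of bounded step there is a universal one. In both cases the base space is a holomorphic retract of $X$.
\end{theorem}

The full statements also describe the Kobayashi distance and metric of the base space and the divergence rate of the automorphism. They are Theorems \ref{forward} and \ref{backward} below, and the purpose of this paper is to give them a simpler proof.

The forward proof in \cite{Ar2} runs as follows. The iterates are conjugated to a non-autonomous system, which yields a retract $Z$. This is identified with a quotient of the set-theoretic direct limit. A rank argument with local sections then shows that $Z$ has a universal property for non-autonomous systems. Finally, repeated use of that property produces a self-map of $Z$, its inverse, and the morphisms. The backward case is developed separately, with inverse limits. The later treatments known to us, for commuting maps \cite{AB2} and for strongly convex domains \cite{AAG}, also reach the automorphism through such a universal property.

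We obtain the automorphism at the same time as the retract, which makes all these intermediate objects unnecessary. In the first part of the paper we take automorphisms $g_n$ of $X$ that bring a forward orbit back to a compact set, and we define, along a subsequence,
$$\ell_j=\lim_n g_n\circ f^{n+j},\qquad T_j=\lim_n \ell_{j-n}\circ g_n^{-1},\qquad j\in\Z.$$
The point is to let $j$ range over all the integers. Lemma \ref{group} then gives $T_j\circ T_i=T_{i+j}$, and the model is $(T_0(X),\ell_0,T_1)$. The morphism to another semi-model $(\Lambda,h,\v)$ is $\lim_n\v^{-n}\circ h\circ g_n^{-1}$. A single inequality shows that this limit exists, and it is holomorphic because it is a locally uniform limit. In the second part we apply the same lemma, with the order of composition reversed, to a backward orbit.

Several ingredients are borrowed. Normalized iterates go back to Valiron and to Pommerenke \cite{Po}; Abate--Short \cite{AS} have recently used them to study semi-conjugacies in the disc. The maps $\ell_{-n}$, $n\geq0$, and the retraction $T_0$ are, up to normalization, those of \cite{Ar2} (see also \cite{AAG}), and a retraction plays the same role in the work of Forn\ae ss--Sibony \cite{FS} on increasing unions. The ideas behind Propositions \ref{exhaust} and \ref{orbits}, the metric formulas and the backward morphism as a limit are also in \cite{Ar2}, and the facts on divergence rates come from \cite{AB}. When the iterates are not compactly divergent, a group of limit maps whose identity is a retraction appears in the work of Bedford \cite{Be} and Abate \cite{A}. What we add is the family $(T_j)$ with its group law, and the resulting direct route to both theorems. No result of \cite{Ar2} is used. We do not reprove its auxiliary non-autonomous theorems or its results on boundary behaviour in the ball.

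\part{Forward iteration}

\section{Preliminaries}

Manifolds are connected, and composition is written as juxtaposition. We denote by $k_Y$ and $\kappa_Y$ the Kobayashi pseudodistance and the Kobayashi--Royden pseudometric of $Y$. Holomorphic maps do not increase them, and $k_Y$ induces the topology of $Y$ when $Y$ is hyperbolic. Spaces of holomorphic maps carry the topology of uniform convergence on compact sets, for which composition is jointly continuous.

Throughout, $X$ is a Kobayashi hyperbolic manifold and $f\in\Hol(X,X)$. We assume that $X$ is {\sl cocompact}, that is, $X=\Aut(X)\cdot K$ for some compact set $K$, which we fix.

\begin{remark}\label{facts}
We use two classical facts.
\begin{itemize}
\item[(a)] $X$ is complete hyperbolic \cite[Lemma 2.1]{FS}. Hence closed $k_X$-balls are compact and $\kappa_X$ is continuous on the tangent bundle (see \cite{Kob,Ro}).
\item[(b)] If $\rho\in\Hol(X,X)$ satisfies $\rho\rho=\rho$, then the {\sl holomorphic retract} $Z=\rho(X)$ is a closed complex submanifold \cite[Lemma 2.1.28]{A}. Since $\rho$ and the inclusion are both holomorphic, $k_Z$ and $\kappa_Z$ are the restrictions of $k_X$ and $\kappa_X$. In particular $Z$ is hyperbolic.
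\end{itemize}
\end{remark}

\begin{lemma}\label{compact}
Let $Y$ be a complex manifold and let $u_n\in\Hol(Y,X)$. If $(u_n(q_n))$ is bounded for some relatively compact sequence $(q_n)$ in $Y$, then $(u_n)$ is relatively compact in $\Hol(Y,X)$.
\end{lemma}
\begin{proof}
The inequality $k_X(u_n(y),u_n(y'))\leq k_Y(y,y')$ gives equicontinuity and, with $y'=q_n$, pointwise boundedness. Apply Ascoli's theorem.
\end{proof}

The symbol $\lim_{n\in I}$ denotes a limit along an infinite set $I\subset\N$. By the diagonal argument we can shrink $I$ so that countably many given relatively compact sequences converge, and this does not alter the limits already taken. In a sequence involving $f^{n+j}$ we ignore the finitely many terms with $n+j<0$.

The next lemma is the core of both parts of the paper.

\begin{lemma}\label{group}
Let $S$ be a monoid with a Hausdorff topology for which the product is jointly continuous. Let $f\in S$ and let $g_n\in S$ be invertible. Suppose that for every $j\in\Z$ the limits
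$$\ell_j=\lim_{n\in I}g_nf^{n+j},\qquad T_j=\lim_{n\in I}\ell_{j-n}g_n^{-1}$$
exist. Then for all $i,j\in\Z$ and $m\geq0$,
$$\ell_jf^m=\ell_{j+m},\qquad T_j\ell_i=\ell_{i+j},\qquad T_jT_i=T_{i+j}.$$
\end{lemma}
\begin{proof}
The first identity is immediate from the definition of $\ell_j$. Each of the others follows from the one before it:
\begin{align*}
T_j\ell_i&=\lim_{n\in I}(\ell_{j-n}g_n^{-1})(g_nf^{n+i})=\lim_{n\in I}\ell_{j-n}f^{n+i}=\ell_{i+j},\\
T_jT_i&=\lim_{n\in I}T_j\ell_{i-n}g_n^{-1}=\lim_{n\in I}\ell_{i+j-n}g_n^{-1}=T_{i+j}.\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{model}
Suppose that $T_j\in\Hol(X,X)$ and $T_jT_i=T_{i+j}$ for all $i,j\in\Z$. Then $Z\coloneqq T_0(X)$ is a holomorphic retract, $T_0|_Z=\id_Z$, and each $T_j=T_0T_j$ takes values in $Z$. Hence $\tau\coloneqq T_1|_Z$ is an automorphism of $Z$, and $\tau^j=T_j|_Z$ for all $j\in\Z$.
\end{remark}

\section{Normalized iteration}\label{normforward}

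Fix $x_0\in X$, set $x_n\coloneqq f^n(x_0)$, and choose $g_n\in\Aut(X)$ with $g_n(x_n)\in K$.

Since $k_X(x_n,x_{n+1})\leq k_X(x_0,x_1)$, the map $g_nf^{n+j}$ sends $x_0$ to a point at distance at most $|j|\,k_X(x_0,x_1)$ from $g_n(x_n)\in K$. By Lemma \ref{compact} we can choose $I$ so that
$$\ell_j\coloneqq\lim_{n\in I}g_nf^{n+j}$$
exists for all $j\in\Z$. The map $\ell_{j-n}g_n^{-1}$ sends $g_n(x_n)\in K$ to $\ell_{j-n}f^n(x_0)=\ell_j(x_0)$, which does not depend on $n$. So, after shrinking $I$, the limit
$$T_j\coloneqq\lim_{n\in I}\ell_{j-n}g_n^{-1}$$
also exists for all $j\in\Z$.

Apply Lemma \ref{group} in $\Hol(X,X)$, and let $Z$ and $\tau$ be as in Remark \ref{model}. Each $\ell_j=T_0\ell_j$ takes values in $Z$. With $\ell\coloneqq\ell_0$ we have
\begin{equation}\label{intertwine}
\ell_j=\tau^j\ell,\qquad \ell f=\ell_1=\tau\ell.
\end{equation}

\begin{proposition}\label{exhaust}
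The sets $\ell_{-n}(X)=\tau^{-n}(\ell(X))$, $n\geq0$, cover $Z$.
\end{proposition}
\begin{proof}
The maps $v_n\coloneqq\ell_{-n}g_n^{-1}|_Z\colon Z\to Z$ converge along $I$ to $T_0|_Z=\id_Z$. Given $z\in Z$, take a chart of $Z$ in which $z=0$, and a closed coordinate ball $B$ centered at $0$. For large $n\in I$ the map $w\mapsto w-v_n(w)$ is defined on $B$ and sends $B$ into itself. By Brouwer's theorem it has a fixed point $w$. Then $z=v_n(w)\in\ell_{-n}(X)$.
\end{proof}

\section{The canonical semi-model}

\begin{definition}
A {\sl morphism} from a semi-model $(Z,\ell,\tau)$ to a semi-model $(\Lambda,h,\v)$ is a holomorphic map $\eta\colon Z\to\Lambda$ with $\eta\ell=h$ and $\eta\tau=\v\eta$. A semi-model with hyperbolic base space is a {\sl canonical Kobayashi hyperbolic semi-model} if it has a unique morphism to each semi-model with hyperbolic base space.
\end{definition}

\begin{definition}
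The {\sl $m$-step} of $f$ at $x$ is the limit $s_m(x)$ of the non-increasing sequence $(k_X(f^n(x),f^{n+m}(x)))_{n}$. The {\sl divergence rate} of a holomorphic self-map $F$ of a complex manifold $Y$ is
\begin{equation}\label{rate}
c(F)\coloneqq\lim_{m\to\infty}\frac{k_Y(y,F^m(y))}{m}=\inf_{m\geq1}\frac{k_Y(y,F^m(y))}{m}.
\end{equation}
The numerator is subadditive in $m$, so the limit exists and equals the infimum by Fekete's lemma. Replacing $y$ by $y'$ changes the numerator by at most $2k_Y(y,y')$, so \eqref{rate} holds for every $y\in Y$.
\end{definition}

\begin{theorem}\label{forward}
Every holomorphic self-map $f$ of a cocompact Kobayashi hyperbolic manifold $X$ has a canonical Kobayashi hyperbolic semi-model $(Z,\ell,\tau)$ whose base space is a holomorphic retract of $X$. It satisfies:
\begin{enumerate}
\item for all $n\geq0$,
$$\lim_{m\to\infty}(f^m)^*k_X=(\tau^{-n}\ell)^*k_Z,\qquad \lim_{m\to\infty}(f^m)^*\kappa_X=(\tau^{-n}\ell)^*\kappa_Z;$$
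\item for all $x\in X$,
$$c(\tau)=c(f)=\lim_{m\to\infty}\frac{s_m(x)}{m}=\inf_{m\geq1}\frac{s_m(x)}{m}.$$
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{intertwine} and Proposition \ref{exhaust}, the triple $(Z,\ell,\tau)$ of Section \ref{normforward} is a semi-model.

Let $(\Lambda,h,\v)$ be a semi-model with $\Lambda$ hyperbolic, and set $u_n\coloneqq\v^{-n}hg_n^{-1}$. Since $u_ng_nf^{n+j}=\v^jh$, for all $x\in X$ and $j\in\Z$ we have
$$k_\Lambda\big(u_n(\ell_j(x)),\v^j(h(x))\big)\leq k_X\big(\ell_j(x),g_n(f^{n+j}(x))\big)\longrightarrow0\quad\mbox{along }I.$$
Every point of $Z$ has the form $\ell_j(x)$. Hence $u_n|_Z$ converges pointwise along $I$ to a map $\eta\colon Z\to\Lambda$ with
\begin{equation}\label{eta}
\eta\ell_j=\v^jh,\qquad j\in\Z.
\end{equation}
The maps $u_n$ do not increase Kobayashi distances, so the convergence is uniform on compact sets and $\eta$ is holomorphic. By \eqref{eta}, $\eta\ell=h$ and $\eta\tau\ell_j=\eta\ell_{j+1}=\v\eta\ell_j$, so $\eta$ is a morphism. It is the only one, because every morphism satisfies \eqref{eta}.

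The sequence $(f^m)^*k_X=(g_mf^m)^*k_X$ is non-increasing, and along $I$ it converges to $\ell^*k_X=\ell^*k_Z$. This equals $(\tau^{-n}\ell)^*k_Z$ because $\tau$ is an isometry. The same argument applies to $\kappa_X$, since $\kappa_X$ is continuous and the differentials of $g_mf^m$ converge along $I$ to that of $\ell$. This proves (1).

Applying (1) to the points $x$ and $f^m(x)$ gives $s_m(x)=k_Z(\ell(x),\tau^m(\ell(x)))$. By \eqref{rate}, $c(\tau)$ is therefore both the limit and the infimum of $s_m(x)/m$. Finally, \eqref{rate} at the points $f^n(x)$ gives
$$m\,c(f)\leq s_m(x)\leq k_X(x,f^m(x)),$$
so $s_m(x)/m\to c(f)$. This proves (2).
\end{proof}

\begin{remark}\label{unique}
Two canonical semi-models are isomorphic: they have morphisms in both directions, and by uniqueness both compositions are identities. Note also that the proof never uses that the sets $\v^{-n}(h(X))$ cover $\Lambda$. When they do, $\eta$ is surjective by \eqref{eta}.
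\end{remark}

\section{The unit ball}

For completeness we recall how the Valiron equation is solved in \cite{Ar2} by means of Theorem \ref{forward}. Nothing else in this paper depends on this section. If $f\colon\B^q\to\B^q$ has no fixed point, its iterates converge to a point $p\in\partial\B^q$, and its {\sl dilation} is $\lambda\coloneqq\liminf_{z\to p}(1-\|f(z)\|)/(1-\|z\|)\in(0,1]$. With the normalization $k_\D(0,r)=\log\frac{1+r}{1-r}$, one has $c(f)=-\log\lambda$ \cite[Proposition 5.8]{AB}.

\begin{corollary}
If $f\colon\B^q\to\B^q$ is holomorphic, has no fixed point and has dilation $\lambda<1$, then $\vartheta f=\lambda^{-1}\vartheta$ for some holomorphic map $\vartheta\colon\B^q\to\H$.
\end{corollary}
\begin{proof}
Let $(Z,\ell,\tau)$ be as in Theorem \ref{forward}. A holomorphic retract of $\B^q$ is biholomorphic to a ball $\B^d$ \cite[Corollary 2.2.16]{A}. Since $c(\tau)=-\log\lambda>0$, we have $d\geq1$, and $\tau$ has no fixed point and has dilation $\lambda$. Such an automorphism is conjugate to $(z,w)\mapsto(\lambda^{-1}z,\lambda^{-1/2}Uw)$, with $U$ unitary, on $\{(z,w)\in\C\times\C^{d-1}:{\rm Im}\,z>\|w\|^2\}$ \cite[Proposition 2.2.11]{A}. Let $\vartheta$ be the first component of $\ell$ in these coordinates.
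\end{proof}

\part{Backward iteration}

\section{Preliminaries}

\begin{definition}
A {\sl backward orbit} is a sequence $\beta=(y_n)_{n\geq0}$ in $X$ with $f(y_{n+1})=y_n$. Its {\sl $m$-step} $\sigma_m(\beta)$ is the limit of the non-decreasing sequence $(k_X(y_n,y_{n+m}))_n$, and $\beta$ has {\sl bounded step} if $\sigma_1(\beta)<\infty$. The {\sl class} $[y_n]$ is the set of backward orbits $(w_n)$ with $\sup_nk_X(w_n,y_n)<\infty$.
\end{definition}

\begin{definition}
A {\sl morphism} from a pre-model $(\Lambda,h,\v)$ to a pre-model $(Z,\ell,\tau)$ is a holomorphic map $\eta\colon\Lambda\to Z$ with $\ell\eta=h$ and $\tau\eta=\eta\v$. A pre-model $(\Lambda,h,\v)$ is {\sl associated with $[y_n]$} if the backward orbit $(h(\v^{-n}(x)))$ lies in $[y_n]$ for some $x\in\Lambda$. This then holds for every $x$, because the maps $h\v^{-n}$ do not increase distances. Such a pre-model is {\sl canonical} if every pre-model associated with $[y_n]$ has a unique morphism to it.
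\end{definition}

As in Remark \ref{unique}, a canonical pre-model associated with $[y_n]$ is unique up to isomorphism.

\section{Normalized iteration}\label{normbackward}

Let $(y_n)$ be a backward orbit with finite $1$-step $\sigma$. Set $y_{-n}\coloneqq f^n(y_0)$ for $n\geq1$, so that $f(y_{n+1})=y_n$ and $k_X(y_n,y_{n+1})\leq\sigma$ for all $n\in\Z$. We now choose $g_n\in\Aut(X)$ with $p_n\coloneqq g_n^{-1}(y_n)\in K$, and $I$ such that $p\coloneqq\lim_{n\in I}p_n$ exists.

The map $f^{n+j}g_n$ sends $p_n$ to $y_{-j}$. By Lemma \ref{compact}, after shrinking $I$,
$$\ell_j\coloneqq\lim_{n\in I}f^{n+j}g_n$$
exists for all $j\in\Z$, and $\ell_j(p)=y_{-j}$. The map $g_n^{-1}\ell_{j-n}$ sends $p$ to $g_n^{-1}(y_{n-j})$, which is at distance at most $|j|\sigma$ from $p_n$. So, after shrinking $I$ again,
$$T_j\coloneqq\lim_{n\in I}g_n^{-1}\ell_{j-n}$$
exists for all $j\in\Z$, and $T_0(p)=p$.

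Lemma \ref{group}, applied to $\Hol(X,X)$ with the opposite product, gives
$$f^m\ell_j=\ell_{j+m},\qquad \ell_iT_j=\ell_{i+j},\qquad T_iT_j=T_{i+j}.$$
Let $Z$ and $\tau$ be as in Remark \ref{model}, and set $\ell\coloneqq\ell_0|_Z$. Then $p\in Z$ and
\begin{equation}\label{intertwineB}
\ell_j|_Z=\ell\tau^j,\qquad f\ell=\ell\tau,\qquad \ell(\tau^{-n}(p))=y_n.
\end{equation}
Thus $(Z,\ell,\tau)$ is a pre-model associated with $[y_n]$.

\begin{proposition}\label{orbits}
The elements of $[y_n]$ are exactly the sequences $(\ell(\tau^{-m}(z)))_{m\geq0}$ with $z\in Z$.
\end{proposition}
\begin{proof}
These sequences lie in $[y_n]$ because the pre-model is associated with that class. Conversely, let $(w_n)\in[y_n]$. The points $g_n^{-1}(w_n)$ stay at bounded distance from $K$, so after shrinking $I$ they converge to some $w\in X$. With $z\coloneqq T_0(w)$,
\[\ell(\tau^{-m}(z))=\ell_{-m}(T_0(w))=\ell_{-m}(w)=\lim_{n\in I}f^{n-m}g_n\big(g_n^{-1}(w_n)\big)=w_m.\qedhere\]
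\end{proof}

\section{The canonical pre-model}

\begin{theorem}\label{backward}
Let $f$ be a holomorphic self-map of a cocompact Kobayashi hyperbolic manifold $X$, and let $(y_n)$ be a backward orbit with bounded step. Then $f$ has a canonical pre-model $(Z,\ell,\tau)$ associated with $[y_n]$ whose base space is a holomorphic retract of $X$. It satisfies:
\begin{enumerate}
\item $\ell(Z)=\{w_0:(w_n)\in[y_n]\}$;
\item $\displaystyle\lim_{m\to\infty}(\ell\tau^{-m})^*k_X=k_Z$ and $\displaystyle\lim_{m\to\infty}(\ell\tau^{-m})^*\kappa_X=\kappa_Z$;
\item for all $\beta\in[y_n]$,
$$c(\tau)=\lim_{m\to\infty}\frac{\sigma_m(\beta)}{m}=\inf_{m\geq1}\frac{\sigma_m(\beta)}{m}.$$
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(Z,\ell,\tau)$ be the pre-model of Section \ref{normbackward}, and let $(\Lambda,h,\v)$ be any pre-model associated with $[y_n]$. For $x\in\Lambda$, the points $g_n^{-1}h\v^{-n}(x)$ stay at bounded distance from $K$. By Lemma \ref{compact}, after shrinking $I$, the limit $\eta\coloneqq\lim_{n\in I}g_n^{-1}h\v^{-n}$ exists in $\Hol(\Lambda,X)$. For all $j\in\Z$,
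$$\ell_j\eta=\lim_{n\in I}f^{n+j}h\v^{-n}=h\v^j,\qquad\mbox{and hence}\qquad T_j\eta=\lim_{n\in I}g_n^{-1}h\v^{j-n}=\eta\v^j.$$
The case $j=0$ gives $\eta(\Lambda)\subset Z$ and $\ell\eta=h$, and the case $j=1$ gives $\tau\eta=\eta\v$. So $\eta$ is a morphism. Any morphism $\eta'$ satisfies $\ell_{-n}\eta'=h\v^{-n}$ by \eqref{intertwineB}, and therefore
$$\eta'=T_0\eta'=\lim_{n\in I}g_n^{-1}\ell_{-n}\eta'=\lim_{n\in I}g_n^{-1}h\v^{-n}=\eta.$$

Statement (1) is contained in Proposition \ref{orbits}. Since $\ell\tau^{-m}=f\ell\tau^{-m-1}$, the two sequences in (2) are non-decreasing. They are unchanged if $\ell\tau^{-m}$ is replaced by $g_m^{-1}\ell\tau^{-m}$, which converges along $I$ to $T_0|_Z$, the inclusion of $Z$ in $X$. So (2) follows from Remark \ref{facts}.

For (3), write $\beta=(\ell(\tau^{-n}(z)))$ by Proposition \ref{orbits}. Applying (2) to the points $z$ and $\tau^{-m}(z)$ gives
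$$\sigma_m(\beta)=k_Z(z,\tau^{-m}(z))=k_Z(z,\tau^m(z)),$$
and we conclude by \eqref{rate}.
\end{proof}

\end{document}
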